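\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\uad}{U_{\rm ad}}
\newcommand{\Jc}{J_{\rm p.c.}}
\newcommand{\Pb}{\mbox{\rm (P)}}
\newcommand{\Pc}{\mbox{\rm (P$_{\rm p.c.}$)}}
\newcommand{\dX}{\,\mathrm dX}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}

\title{An Unconditional Structural Estimate for\\ $L^0$ and Bang-Bang Optimal Control Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

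\begin{document}
\maketitle

\begin{abstract}
We consider distributed control of semilinear elliptic and parabolic equations, with an $L^0$ control cost or with no control cost. Error estimates for the controls of such problems usually rest on the structural assumption, a hypothesis on the level sets of the unknown adjoint state. We prove that a weighted H\"older form of this hypothesis holds at every stationary point and in every dimension, provided that the data are piecewise $C^{2,\mu}$ and satisfy a convexity condition of tracking type. Nothing is assumed about the solution, and singular regions are allowed. It follows that all stationary controls have fractional Sobolev regularity and that singular regions are open up to null sets. For linear equations, and for semilinear ones under the known second-order conditions, we deduce H\"older growth with respect to the control and its support at solutions of the $L^0$ problem, and algebraic rates for Tikhonov regularization without any source or measure condition.
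\end{abstract}

\section{Introduction}\label{S1}

This paper is concerned with the problem
\[
\Pb\qquad \inf_{u\in\uad}J(u):=\int_Q L(X,y_u(X))\dX+\frac\alpha2\|u\|_{L^2(Q)}^2+\beta\,|\{u\ne0\}|,
\]
where $\uad=\{u\in L^\infty(Q):|u|\le\gamma\text{ a.e.}\}$, $0<\gamma<\infty$, and $y_u$ solves
\begin{equation}\label{state}
\cA y+a(X,y)=u\quad\text{in }Q
\end{equation}
with homogeneous Dirichlet conditions. Given an elliptic operator $A$ on a domain $\Omega\subset\R^n$, $n\ge1$, we treat two cases at once. In the elliptic case $Q=\Omega$, $X=x$ and $\cA=A$. In the parabolic case $Q=\Omega\times(0,T)$, $X=(x,t)$, $\cA=\partial_t+A$, and a bounded initial value is prescribed. The parameters satisfy either $\alpha\ge0$ and $\beta>0$, which is the $L^0$ problem, or $\alpha=\beta=0$, which is the classical bang-bang problem.

The $L^0$ problem was studied in \cite{IK,W19,CW}, and it need not have a solution. Its optimal controls jump where the modulus of the adjoint state $\bphi$ crosses a threshold $\theta$. For the bang-bang problem the same happens with $\theta=0$. Casas and Wachsmuth \cite{CW} obtain a solution of \Pb{} from one of a convexified problem if $\{|\bphi|=\theta\}$ is a null set. Their second-order conditions give growth of $J$ with respect to the linearized state, and they end with a discussion of a hypothesis of the type
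\begin{equation}\label{SA}
\big|\{X\in Q:\ \big||\bphi(X)|-\theta\big|\le\varepsilon\}\big|\le C\varepsilon^s\qquad\forall\varepsilon>0 .
\end{equation}

Condition \eqref{SA}, with $s=1$ or with some $s>0$, is known as the \emph{structural assumption}. It underlies regularization error estimates \cite{WW11a,WW11b,vD}, discretization error estimates \cite{DH,vDH,CWW18}, stability results \cite{QW}, and second-order conditions with growth in the control \cite{CWW17,ChW,WW22}. Where $|\bphi|=\theta$ on a set of positive measure, a source condition is assumed in addition \cite{WW11b,vD}. Other works assume a growth inequality directly \cite{DJV}. All these hypotheses concern the unknown solution. So does the usual sufficient condition for \eqref{SA}, that $\nabla\bphi\ne0$ on the switching set \cite{DH}. Without such hypotheses, growth at strict bang-bang minimizers is known with an unspecified modulus \cite{DW}.

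Our aim is to derive this information from the data. The main result, Theorem \ref{main}, states that every stationary point $\bar u$ of the convexified problem satisfies
\begin{equation}\label{intro}
\int_{\{|\bphi\pm\theta|\le\varepsilon\}}|\bar u-u_\pm|\dX\le C\varepsilon^s\qquad\forall\varepsilon>0 .
\end{equation}
The functions $u_\pm$ are computed from the data. For the bang-bang problem with $L=\frac12(y-y_d)^2$ both equal $\cA y_d+a(\cdot,y_d)$, and piecewise $C^{2,\mu}$ smoothness is all that we ask of $y_d$. The exponent is $s=c\mu$, where $c>0$ depends only on $n$ and $A$. The consequences are the following.
\begin{itemize}
\item Under a mild nondegeneracy condition on the data, \eqref{SA} holds with some $s>0$ for every solution of the $L^0$ problem and for every stationary bang-bang control (Corollary \ref{CSA}).
\item Every stationary control belongs to $W^{s,1}(Q)$ (Theorem \ref{Treg}).
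\item Up to a null set, the region where a stationary control is singular is open. This leads to existence and nonexistence criteria for \Pb{} (Theorem \ref{Topen} and Corollary \ref{Cex}).
\item Growth of the cost with respect to the state yields H\"older estimates for the control, and algebraic rates for Tikhonov regularization (Section \ref{S5}).
\end{itemize}
The last three statements do not need the nondegeneracy condition. The constant $c$ is not explicit, and an example shows that $s\le1/4$ even for $C^\infty$ data. Thus results that require \eqref{SA} with $s=1$ still need an additional hypothesis.

The proof starts from a fourth-order equation with a discontinuous nonlinearity for $\bphi$, modelled on $\Delta^2w+\sign w\ni f$. Two difficulties arise. First, there is no comparison principle. In one dimension this is the optimality system of Fuller's problem, whose switching points accumulate \cite{ZB}. This separates our setting from the monotone bilinear problems of \cite{FMP}, where regularity of the switching set is obtained from a second-order free boundary problem. Second, $f$ may reach the values $\pm1$, and there the usual nondegeneracy of the solution is lost. We prove local estimates that are uniform in this degenerate limit. They show that, near each point, either $\bar u$ is close to $u_\pm$ in the mean, or the set in \eqref{intro} has holes at a fixed proportion of the scales in a suitable range.

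Three of the ideas involved are known. Solutions of higher-order equations with absorption vanish where they are small, as shown by the energy method of Bernis \cite{B}. Nondegeneracy makes free boundaries porous \cite{KKPS}. Porosity at a proportion of the scales gives a power bound for the measure, by the work of Koskela and Rohde \cite{KR}. We prove the versions that we need.

Section \ref{S2} contains the assumptions and the fourth-order equation. The local estimates are proved in Section \ref{S3} and the main theorem in Section \ref{S4}. Section \ref{S5} gives the error estimates and some examples on the role of the hypotheses.

\section{Assumptions and preliminary results}\label{S2}

In the elliptic case we set $N=n$ and $\varrho(X,X')=|x-x'|$. In the parabolic case we set $N=n+2$ and $\varrho(X,X')=\max\{|x-x'|,|t-t'|^{1/2}\}$. Balls $B_r(X)$ and distances between points refer to $\varrho$ unless stated otherwise, so $|B_r|=|B_1|r^N$. The symbol $\nabla$ is the spatial gradient.

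(A1) $\Omega$ is a bounded Lipschitz domain and $Ay=-\sum_{i,j}\partial_{x_j}(a_{ij}\partial_{x_i}y)$ is uniformly elliptic, with $a_{ij}\in C^3(\bar\Omega)$.

(A2) $\Sigma$ is a closed set with $\partial Q\subset\Sigma\subset\bar Q$, and $d(X):=\min\{1,\dist(X,\Sigma)\}$ satisfies $|\{X\in Q:d(X)\le r\}|\le Cr$ for all $r>0$.

The data may jump across $\Sigma$. A typical $\Sigma$ is the union of $\partial Q$ and finitely many compact Lipschitz hypersurfaces.

(A3) $a$ and $L$ are Carath\'eodory functions, differentiable in $y$, with $a_y\ge0$ and $L(\cdot,0)\in L^1(Q)$. There is $\mu\in(0,1)$ such that, for every $R>0$, the functions $a$, $a_y$ and $L_y$ are bounded in $C^{2,\mu}(B\times[-R,R])$, uniformly over all balls $B\subset Q\setminus\Sigma$.

By standard theory, each $u\in\uad$ has a unique state $y_u$ and a unique adjoint state $\varphi_u$, which solves
\begin{equation}\label{adj}
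\cA^*\varphi+a_y(X,y_u)\varphi=L_y(X,y_u)
\end{equation}
with zero boundary values, and zero terminal value in the parabolic case. Both are bounded in $L^\infty(Q)$, uniformly in $u\in\uad$. The functional $F(u)=\int_QL(X,y_u)\dX$ is weakly$^*$ sequentially continuous on $\uad$, and $F'(u)v=\int_Q\varphi_uv\dX$.

\subsection*{The partially convexified problem}

Put
\[
\sigma=\min\Big\{\gamma,\sqrt{2\beta/\alpha}\Big\}\quad(\sigma=\gamma\text{ if }\alpha=0),\qquad\theta=\frac{\alpha\sigma}2+\frac\beta\sigma .
\]
Let $g_0(u)=\frac\alpha2u^2+\beta$ for $u\ne0$ and $g_0(0)=0$. Its convex envelope $g$ on $[-\gamma,\gamma]$ equals $\theta|u|$ for $|u|\le\sigma$ and $g_0(u)$ otherwise. Following \cite{W19,CW}, we consider
\[
\Pc\qquad\min_{u\in\uad}\Jc(u):=F(u)+\int_Qg(u)\dX .
\]
This problem has a solution. For $\alpha=0<\beta$ it is the problem with $L^1$ control cost, and for $\beta=0$ it is \Pb. A control $\bar u\in\uad$, with state $\bar y$ and adjoint state $\bphi$, is \emph{stationary} if
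\begin{equation}\label{stat}
\bar u(X)\text{ minimizes }u\mapsto\bphi(X)u+g(u)\text{ on }[-\gamma,\gamma]\quad\text{for a.a. }X\in Q.
\end{equation}
All local solutions of \Pc{} are stationary. Define
\[
I_+=(0,\sigma),\ \ I_-=(-\sigma,0)\ \text{ if }\beta>0,\qquad I_+=I_-=(-\gamma,\gamma)\ \text{ if }\beta=0,
\]
and $I=I_+\cup I_-$. We call a stationary control \emph{nonsingular} if $\bar u\notin I$ a.e. For $\beta=0$ this means that $\bar u$ is bang-bang. For $\beta>0$ we have $I=\{g<g_0\}$, so the nonsingular stationary controls are exactly those that satisfy \eqref{stat} with $g_0$ in place of $g$. This is Pontryagin's principle, the necessary optimality condition for \Pb; see \cite[Theorem 3.1]{CW}.

Solving \eqref{stat} gives $\bar u=0$ where $|\bphi|<\theta$, and $\bar u\in\bar I_\pm$ where $\bphi=\mp\theta$. Where $|\bphi|>\theta$, the sign of $\bar u$ is that of $-\bphi$, and $|\bar u|=\min\{|\bphi|/\alpha,\gamma\}$, to be read as $\gamma$ if $\alpha=0$. Hence $\bar u$ is a Lipschitz function of $\bphi$ on each component of $\R\setminus\{-\theta,\theta\}$.

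Let $H$ be the Heaviside graph: $H(w)=\{0\}$ for $w<0$, $H(0)=[0,1]$, and $H(w)=\{1\}$ for $w>0$. For either choice of sign, put
\[
w=-\bphi\mp\theta .
\]
There is a Lipschitz function $\pi:\R\to\R$ with $\pi(0)=\inf I_\pm$ such that
\begin{equation}\label{uw}
\bar u=\pi(w)+|I_\pm|\,\chi,\qquad\chi\in H(w).
\end{equation}
This holds a.e.\ on $\{|w|<\theta\}$ if $\beta>0$, and a.e.\ in $Q$ if $\beta=0$.

\subsection*{The singular controls}

Our last assumption is the following.

(A4) There are $M,k_0>0$ such that $\|y_u\|_{L^\infty(Q)}\le M$ for all $u\in\uad$ and
\[
L_{yy}(X,y)-\theta\,|a_{yy}(X,y)|\ge k_0\qquad\forall X\in Q\setminus\Sigma,\ |y|\le M .
\]
Moreover, for each $X\in Q\setminus\Sigma$ and each sign, $L_y(X,\cdot)\pm\theta a_y(X,\cdot)$ has a zero $y_\pm(X)\in(-M,M)$.

These zeros are unique. By the implicit function theorem, $y_\pm$ is bounded in $C^{2,\mu}(B)$ uniformly over the balls $B\subset Q\setminus\Sigma$. We define
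\begin{equation}\label{us}
u_\pm:=\cA y_\pm+a(\cdot,y_\pm)\quad\text{in }Q\setminus\Sigma .
\end{equation}
These functions are bounded, and uniformly $\mu$-H\"older on such balls.

\begin{remark}
Let $L=\frac\nu2(y-y_d)^2$ with $\nu>0$, and let (A1)--(A3) hold. For the bang-bang problem, (A4) is always satisfied, with $y_\pm=y_d$. For the $L^0$ problem, it is satisfied if $a$ is affine in $y$. For general $a$ it is satisfied if $\theta/\nu$ is small, and so for all small $\beta$.
\end{remark}

From now on (A1)--(A4) are assumed. Outside Section \ref{S3}, constants $C$ may depend on the data and the bounds in these assumptions, but not on the stationary point. The letter $s$ denotes an exponent of the form $c\mu$, with $c\in(0,1)$ depending only on $n$ and $A$. It may decrease from one statement to the next.

\subsection*{A fourth-order equation for the adjoint state}

Set $\cP=\cA\cA^*$, a formally self-adjoint operator. For $A=-\Delta$ it is $\Delta^2$ in the elliptic case and $\Delta^2-\partial_t^2$ in the parabolic case. For an open set $U$, let $\cW(U)$ be the space of functions $w$ such that both $w$ and $\cA^*w$ belong to $L^2_{\rm loc}(U)$, together with their spatial derivatives up to order two and, in the parabolic case, their time derivative.

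We use the interior $L^p$ and Schauder estimates and the following two facts for $\cB\in\{\cA,\cA^*\}$; see \cite{GT,Lie}. If $v$ has compact support in a ball of radius one, then
\begin{equation}\label{H1}
\|v\|_{H^1}\le C\|\cB v\|_{L^2},
\end{equation}
where $H^1$ refers to all variables. If $\cB v\le K$ in $B_{2r}(X)$, with $K\ge0$ and $r\le1$, then
\begin{equation}\label{locmax}
\sup_{B_r(X)}v\le Cr^{-N/2}\|v\|_{L^2(B_{2r}(X))}+CKr^2 .
\end{equation}

\begin{lemma}\label{Leq}
There is $\varepsilon_0>0$ with the following property. Let $\bar u$ be stationary and $w=-\bphi\mp\theta$. Then $w\in\cW(Q\setminus\Sigma)$, and there are continuous functions $f,\kappa$ on $Q\setminus\Sigma$ such that \eqref{uw} and
\begin{equation}\label{eq4}
\cP w=f-\kappa\chi,\qquad\kappa\ge\sigma k_0/2,
\end{equation}
hold on $\{|w|\le\varepsilon_0\}\setminus\Sigma$, the equations being understood a.e. For $X\in Q\setminus\Sigma$ and $r\le d(X)/2$,
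\begin{equation}\label{osc}
\osc_{B_r(X)}w\le\frac{Cr}{d(X)},\qquad\osc_{B_r(X)}f+\osc_{B_r(X)}\kappa\le\frac{Cr^\mu}{d(X)^5}.
\end{equation}
\end{lemma}
\begin{proof}
Write $d=d(X)$, and take Lipschitz and H\"older norms with respect to $\varrho$. The functions $\bar y$, $\bphi$, $\cA\bar y$ and $\cA^*\bphi$ are bounded. By the interior $L^p$ estimates, $\bar y$ and $\bphi$ have Lipschitz constant at most $C/d$ on $B_{3d/4}(X)$, and their gradients have $C^{0,\mu}$ norm at most $Cd^{-2}$ there. Equation \eqref{adj} reads
\[
\cA^*\bphi=\Psi(\cdot,\bar y,\bphi),\qquad\Psi(X,y,\varphi):=L_y(X,y)-a_y(X,y)\varphi .
\]
The Schauder estimates bound the $C^{0,\mu}$ norm of $\cA\bphi$ on $B_{d/2}(X)$ by $Cd^{-3}$. The chain rule shows that $\bphi\in\cW(Q\setminus\Sigma)$ and
\[
\cP\bphi=k\,\cA\bar y+R,\qquad k:=L_{yy}(\cdot,\bar y)-a_{yy}(\cdot,\bar y)\bphi .
\]
Here $R$ is the sum of $-a_y(\cdot,\bar y)\cA\bphi$ and a polynomial of degree two in $(\nabla\bar y,\nabla\bphi)$. The coefficients of this polynomial are formed from $a_{ij}$, $\nabla a_{ij}$ and derivatives of $\Psi$ of order at most two, so they have $C^{0,\mu}$ norm at most $C/d$. Thus $k$ and $R$ have $C^{0,\mu}$ norms at most $C/d$ and $Cd^{-5}$ on $B_{d/2}(X)$.

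Set $f=k\,(a(\cdot,\bar y)-\pi(w))-R$ and $\kappa=|I_\pm|k$. Then \eqref{osc} holds, and the equation in \eqref{eq4} follows from \eqref{state} and \eqref{uw}. By (A4), $k\ge k_0-C\varepsilon_0$ on $\{|w|\le\varepsilon_0\}$, so it suffices to take $\varepsilon_0$ small.
\end{proof}

\section{Local estimates}\label{S3}

In this section we work in the unit ball $B_1$ centred at the origin. We allow $\cA$ to be any of the rescaled operators with coefficients $a_{ij}(x+r\,\cdot)$, $r\le1$. These have a common ellipticity constant and a common $C^3$ bound. Unless stated otherwise, constants depend only on $n$ and $A$.

\subsection{Energy estimates}

\begin{lemma}\label{Lcac}
Let $w\in\cW(B_1)\cap L^2(B_1)$, $\frac12\le r<R\le1$ and $q=(R-r)^{-1}$. Let $\zeta\in C_c^\infty(B_R)$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $B_r$, $|\nabla\zeta|\le Cq$ and $|\nabla^2\zeta|+|\partial_t\zeta|\le Cq^2$. Then
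\[
\frac12\|\cA^*(\zeta^2w)\|_{L^2}^2\le\int\zeta^4w\,\cP w\dX+Cq^4\|w\|_{L^2(B_R)}^2 .
\]
\end{lemma}
\begin{proof}
Let $v=\cA^*(\zeta^2w)$, and let $\|\cdot\|$ be the norm of $L^2(B_R)$. The product rule gives
\[
\zeta^2\cA^*w=v+R_1,\qquad\cA^*(\zeta^4w)=\zeta^2(v+R_2),\qquad|R_i|\le C(q\zeta|\nabla w|+q^2|w|).
\]
Hence
\[
\int\zeta^4w\,\cP w\dX=\int(v+R_1)(v+R_2)\dX\ge\frac34\|v\|^2-Cq^2\|\zeta\nabla w\|^2-Cq^4\|w\|^2 .
\]
Next we integrate by parts in $\int wv\dX$. Ellipticity and the identity $\int w\,\partial_t(\zeta^2w)\dX=\int w^2\zeta\,\partial_t\zeta\dX$ give
\[
\|\zeta\nabla w\|^2\le C\|w\|\,\|v\|+Cq^2\|w\|^2 .
\]
We insert this above and apply Young's inequality.
\end{proof}

The next lemma is a local version of the compact support property in \cite{B}.

\begin{lemma}\label{Ldead}
There is $\eta_0>0$ such that every $w\in\cW(B_1)$ with $w\,\cP w\le-|w|$ a.e.\ and $\|w\|_{L^2(B_1)}\le\eta_0$ vanishes in $B_{3/4}$.
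\end{lemma}
\begin{proof}
Put $Y(r)=\|w\|^2_{L^2(B_r)}$. Lemma \ref{Lcac} and \eqref{H1} give
\[
\|\zeta^2w\|_{H^1}^2+\|\zeta^4w\|_{L^1}\le Cq^4Y(R),
\]
and therefore $\|\zeta^4w\|_{H^1}^2\le Cq^8Y(R)$. Let $n'\in\{n,n+1\}$ be the number of variables. Nash's inequality
\[
\|v\|_{L^2}^2\le C\|v\|_{H^1}^{2n'/(n'+2)}\|v\|_{L^1}^{4/(n'+2)},
\]
applied to $v=\zeta^4w$, yields $Y(r)\le C(q^8Y(R))^{1+\delta}$ with $\delta=2/(n'+2)$. The numbers $Y_i=Y(\frac34+2^{-i-2})$ thus satisfy $Y_{i+1}\le C2^{16i}Y_i^{1+\delta}$. If $CY_0^\delta\le2^{-16/\delta}$, induction gives $Y_i\le2^{-16i/\delta}Y_0$. Hence $Y(\frac34)=0$.
\end{proof}

\subsection{Estimates that are uniform in the nonlinearity}

We call $w\in\cW(B_1)$ a \emph{normalized solution} if
\begin{equation}\label{norm}
\cP w=b-\kappa\chi+e,\quad\chi\in H(w)\ \text{ a.e.\ in }B_1,\qquad\|w\|_{L^2(B_1)}\le1,\quad\|e\|_{L^\infty(B_1)}\le1,
\end{equation}
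for some constants $b\in\R$ and $\kappa>0$. Such a function is continuous by interior regularity. No bound is imposed on $b$ or $\kappa$, and it is essential that the next two lemmas do not depend on them.

The form of \eqref{norm} is preserved by the substitution
\begin{equation}\label{sym}
(w,\chi,b,e)\mapsto(-w,1-\chi,\kappa-b,-e),
\end{equation}
which changes the sign of $b-\kappa\chi$. So we can always arrange that $b\le\kappa-b$.

\begin{lemma}\label{Lrev}
Every normalized solution satisfies
\begin{equation}\label{rev}
\|b-\kappa\chi\|_{L^1(B_{3/4})}+\|\cA^*w\|_{L^2(B_{3/4})}+\|w\|_{H^1(B_{3/4})}\le C .
\end{equation}
If $b\le\kappa-b$ and $w\not\equiv0$ in $B_{3/4}$, then also
\begin{equation}\label{rev2}
|b|+\kappa\,|\{w>0\}\cap B_{3/4}|\le C .
\end{equation}
\end{lemma}
\begin{proof}
If $w=0$ in $B_{3/4}$, then $|b-\kappa\chi|=|e|\le1$ there, and \eqref{rev} holds. Assume now that $w\not\equiv0$ in $B_{3/4}$ and, by \eqref{sym}, that $b\le\kappa-b$.

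Suppose $b\ge1+1/\eta_0$. Then $\cP w\ge1/\eta_0$ on $\{w<0\}$ and $\cP w\le-1/\eta_0$ on $\{w>0\}$. Lemma \ref{Ldead}, applied to $\eta_0w$, gives $w=0$ in $B_{3/4}$, a contradiction. Thus $b<1+1/\eta_0$.

Fix $0\le\phi\in C_c^\infty(B_1)$ with $\phi=1$ on $B_{3/4}$. Testing \eqref{norm} with $\phi$ gives
\[
\kappa\int\phi\chi\dX-b\int\phi\dX=\int(\phi e-w\,\cP\phi)\dX\le C .
\]
Since $\chi\ge0$, we get $b\ge-C$. Since $b\le C$, we also get $\kappa\|\chi\|_{L^1(B_{3/4})}\le C$. This proves \eqref{rev2} and bounds the first term in \eqref{rev}. Finally, $w\chi\ge0$ implies $w\,\cP w\le(|b|+1)|w|$. Lemma \ref{Lcac} and \eqref{H1} then bound the other two terms.
\end{proof}

\begin{lemma}\label{Lhole}
For every $\eta>0$ there is $\rho\in(0,1)$ such that each normalized solution with $\|w\|_{L^2(B_{1/2})}\ge\eta$ satisfies $|w|\ge\rho$ on some ball of radius $\rho$ contained in $B_1$.
\end{lemma}
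\begin{proof}
Suppose that for each $i\ge2$ the claim with $\rho=1/i$ fails for a normalized solution $w_i$, with constants $b_i,\kappa_i$ and operators $\cA_i,\cP_i$. We may assume $b_i\le\kappa_i-b_i$. By \eqref{rev2}, the $b_i$ are bounded, and therefore $\cP_iw_i\le C$. By \eqref{rev}, a subsequence converges in $L^2(B_{3/4})$ to some $w$, and $\|w\|_{L^2(B_{1/2})}\ge\eta$. Passing to a further subsequence, we are in one of two cases.

\emph{Case 1: $\kappa_i\to\infty$.} Then \eqref{rev2} implies $w\le0$.

\emph{Case 2: $(\kappa_i)$ is bounded.} Then $\cP_iw_i$ is bounded on both sides. Changing the sign of all $w_i$ if necessary, we can assume that $w<0$ on a subset of $B_{1/2}$ of positive measure.

In both cases $\cP_iw_i\le K$ with $K$ independent of $i$, and $w$ has an $L^2$-Lebesgue point $X_0\in B_{1/2}$ with $w(X_0)=-m<0$. The functions $\cA_i^*w_i$ are bounded in $L^2(B_{3/4})$ and satisfy $\cA_i(\cA_i^*w_i)\le K$. By \eqref{locmax}, $\cA_i^*w_i\le K'$ in $B_{1/8}(X_0)$, with $K'$ independent of $i$. We apply \eqref{locmax} a second time, to $w_i+m$ and the operator $\cA_i^*$. For $r\le1/16$ this gives
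\[
\limsup_{i\to\infty}\ \sup_{B_r(X_0)}(w_i+m)\le Cr^{-N/2}\|w+m\|_{L^2(B_{2r}(X_0))}+CK'r^2 .
\]
Fix $r$ so small that the right-hand side is less than $m/2$. Then $w_i\le-m/2$ on $B_r(X_0)$ for all large $i$, a contradiction.
\end{proof}

\subsection{Sets with holes at many scales}

The following is a form of the mean porosity estimate of \cite{KR}. We derive it from the classical duality bound for the Marcinkiewicz integral, cf.\ \cite{FS}.

\begin{lemma}\label{Lpor}
Let $E\subset Q$ be measurable, $\rho\in(0,1)$ and $\ell\ge1$. Assume that for every $X\in E$ there are at least $\ell/2$ integers $j\ge0$ such that $B_{2^{-j}}(X)$ contains a ball of radius $\rho2^{-j}$ disjoint from $E$. Then $|E|\le C_Q\exp(-c\ell)$, where $C_Q$ depends only on $Q$, and $c>0$ only on $N$ and $\rho$.
\end{lemma}
\begin{proof}
Let $U$ be the $1$-neighborhood of $Q$, let $\delta(Z)=\dist(Z,E)$, and put
\[
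V(X)=\int_{U\cap\{\delta>0\}}\frac{\delta(Z)}{(\varrho(X,Z)+\delta(Z))^{N+1}}\,\mathrm dZ .
\]
Denote by $\mathcal M$ the Hardy--Littlewood maximal operator for the metric $\varrho$. For $p\ge2$, its norm on $L^{p'}$, $p'=p/(p-1)$, is at most $Cp$. For $\psi\ge0$, Fubini's theorem and a decomposition into dyadic annuli about $Z$ give
\[
\int V\psi\dX\le C\int_U\mathcal M\psi\,\mathrm dZ\le C_1p\,|U|^{1/p}\|\psi\|_{L^{p'}} .
\]
Hence $\|V\|_{L^p}\le C_1p|U|^{1/p}$.

Let $X\in E$, and let $B_{\rho r}(Z_0)\subset B_r(X)$ be disjoint from $E$, where $r=2^{-j}$. For $Z\in B_{\rho r/2}(Z_0)$ we have $\rho r/2\le\delta(Z)\le\varrho(X,Z)\le r$. This half-size ball therefore contributes at least $c\rho^{N+1}$ to $V(X)$. The same inequalities show that a point $Z$ lies in such a ball for at most $2+\log_2(1/\rho)$ values of $j$. So $V\ge c_1\ell$ on $E$, with $c_1=c_1(N,\rho)$, and
\[
|E|\le|U|\Big(\frac{C_1p}{c_1\ell}\Big)^p .
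\]
Take $p=c_1\ell/(3C_1)$ if this number is at least $2$. Otherwise use $|E|\le|U|$.
\end{proof}

\section{The structural estimate}\label{S4}

\subsection{Main theorem}

Let $w$ be as in Lemma \ref{Leq}. For a ball $B_r(X)\subset Q$ with $r\le1$, define
\[
w_{X,r}(x',t')=r^{-4}w(x+rx',t+r^2t'),\qquad\cN(X,r)=\|w_{X,r}\|_{L^2(B_1)}=\frac{\|w\|_{L^2(B_r(X))}}{r^{4+N/2}},
\]
omitting the time variable in the elliptic case. Suppose that $B_r(X)\subset\{|w|\le\varepsilon_0\}\setminus\Sigma$ and that $m>0$ satisfies
\begin{equation}\label{m}
\cN(X,r)\le m,\qquad\osc_{B_r(X)}f+\osc_{B_r(X)}\kappa\le m .
\end{equation}
Then, by \eqref{eq4}, $w_{X,r}/m$ is a normalized solution, with constants $f(X)/m$ and $\kappa(X)/m$. We fix
\[
D=4^{10+N},
\]
and let $\rho$ be the number given by Lemma \ref{Lhole} for $\eta=1/D$. It depends only on $n$ and $A$.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A4)}, and let $u_\pm$ be given by \eqref{us}. There are $C>0$ and $s=c\mu$, with $c>0$ depending only on $n$ and $A$, such that every stationary control $\bar u$ satisfies, for both signs,
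\[
\int_{\{|\bphi\pm\theta|\le\varepsilon\}}|\bar u-u_\pm|\dX\le C\varepsilon^s\qquad\forall\varepsilon>0 .
\]
\end{theorem}
\begin{proof}
Fix a sign and let $w=-\bphi\mp\theta$. The integrand is bounded, so it suffices to treat $\varepsilon=h^5$, where $h=4^{-\ell}$ and $\ell$ is a large integer. Put $\lambda=\mu/4$ and
\[
E=\{X\in Q:\ |w(X)|\le h^5,\ d(X)\ge h^{\mu/40}\}.
\]
By (A2), the set $\{d<h^{\mu/40}\}$ contributes at most $Ch^{\mu/40}$ to the integral.

Let $X\in E$ and $r\le h^{1/2}$. For large $\ell$ we have $r\le d(X)/2$, and the two bounds in \eqref{osc} are at most $Ch^{1/2-\mu/40}$ and $Ch^{3\mu/8}$. So, for large $\ell$,
\begin{equation}\label{small}
\sup_{B_r(X)}|w|\le h^\lambda\le\varepsilon_0,\qquad\osc_{B_r(X)}f+\osc_{B_r(X)}\kappa+\osc_{B_r(X)}u_\pm\le h^\lambda .
\end{equation}
We split $E$ into
\[
E_1=\{X\in E:\ \cN(X,2^{-j})\le h^\lambda\text{ for some }j\in\{\ell,\dots,2\ell\}\},\qquad E_2=E\setminus E_1 .
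\]

\paragraph{Step 1: on $E_1$ the control is close to $u_\pm$.}
Let $X\in E_1$, let $r=r_X$ be a radius as in the definition of $E_1$, and put $B=B_{r/2}(X)$. Then \eqref{m} holds with $m=h^\lambda$. Scaling \eqref{rev} back, we get
\begin{equation}\label{back}
\int_B\Big(|f(X)-\kappa(X)\chi|+r^{-2}|\cA^*w|+r^{-4}|w|\Big)\le Ch^\lambda r^N .
\end{equation}
Since $\kappa(X)\ge\sigma k_0/2$, the function $\chi$ is within $Ch^\lambda$ of a constant in the mean on $B$. By \eqref{uw} and \eqref{small}, there is a constant $c_X$ with
\begin{equation}\label{cX}
\int_B|\bar u-u_\pm-c_X|\le Ch^\lambda r^N .
\end{equation}

We show that $c_X$ is small. Let $z=\bar y-y_\pm$. The adjoint equation can be written as
\[
-\cA^*w-a_y(\cdot,\bar y)w=(L_y\pm\theta a_y)(\cdot,\bar y).
\]
By (A4), the right-hand side has modulus at least $k_0|z|$. Hence \eqref{back} gives $\int_B|z|\le Ch^\lambda r^{N+2}$. Choose $\phi\in C_c^\infty(B)$ with $\int\phi=1$, $|\phi|\le Cr^{-N}$ and $|\cA^*\phi|\le Cr^{-N-2}$. From \eqref{state} and \eqref{us},
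\[
\Big|\int_B\phi\,(\bar u-u_\pm)\Big|=\Big|\int_Bz\,\cA^*\phi+\int_B\phi\,\big(a(\cdot,\bar y)-a(\cdot,y_\pm)\big)\Big|\le Ch^\lambda .
\]
Together with \eqref{cX}, this implies $|c_X|\le Ch^\lambda$. So $\int_B|\bar u-u_\pm|\le Ch^\lambda r^N$.

By Vitali's covering lemma, there is a disjoint subfamily of the balls $B_{r_X/10}(X)\subset Q$, $X\in E_1$, such that the corresponding balls $B_{r_X/2}(X)$ cover $E_1$. Summing over this subfamily gives
\[
\int_{E_1}|\bar u-u_\pm|\dX\le Ch^\lambda .
\]

\paragraph{Step 2: $E_2$ has small measure.}
Let $X\in E_2$ and $Y_j=\|w\|_{L^2(B_{2^{-j}}(X))}$. For large $\ell$ we have $Y_\ell\le1$, while
\[
Y_{2\ell}\ge h^{\lambda+4+N/2}\ge2^{-(10+N)\ell}=D^{-\ell/2}.
\]
The $\ell$ ratios $Y_j/Y_{j+1}$, $\ell\le j<2\ell$, are at least $1$, and their product is at most $D^{\ell/2}$. Hence at least $\ell/2$ of them do not exceed $D$.

Take such a $j$, and set $r=2^{-j}$ and $m=\cN(X,r)>h^\lambda$. By \eqref{small}, condition \eqref{m} holds. The normalized solution $w_{X,r}/m$ has norm $Y_{j+1}/Y_j\ge1/D$ in $L^2(B_{1/2})$. By Lemma \ref{Lhole}, $B_r(X)$ contains a ball of radius $\rho r$ on which
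\[
|w|\ge\rho r^4m\ge\rho h^{4+\lambda}>h^5,
\]
provided that $\ell$ is large. This ball is disjoint from $E_2$. Lemma \ref{Lpor} now gives $|E_2|\le Ch^{c_2}$, with $c_2>0$ depending only on $n$ and $A$.

Altogether, the integral is at most $C(h^{\mu/40}+h^{\mu/4}+h^{c_2})$. Since $\mu<1$, the theorem holds with $c=\frac15\min\{\frac1{40},c_2\}$.
\end{proof}

The weight $|\bar u-u_\pm|$ can be removed under a condition on the data.

\begin{corollary}\label{CSA}
Suppose that, for some $\tau>0$ and both signs,
\begin{equation}\label{ND}
|\{X\in Q:\dist(u_\pm(X),\partial I_\pm)\le\delta\}|\le C\delta^\tau\qquad\forall\delta>0 .
\end{equation}
Then every stationary control satisfies
\[
\big|\{0<\big||\bphi|-\theta\big|\le\varepsilon\}\big|\le C\varepsilon^{s\tau/(1+\tau)}\qquad\forall\varepsilon>0 .
\]
Moreover, \eqref{SA} holds with some positive exponent if and only if $\bar u$ is nonsingular.
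\end{corollary}
\begin{proof}
Let $\varepsilon$ be small and $\delta=\varepsilon^{s/(1+\tau)}$. On $\{0<|w|\le\varepsilon\}$, \eqref{uw} gives $\dist(\bar u,\partial I_\pm)\le C\varepsilon\le\delta$. At almost every point of this set, either $\dist(u_\pm,\partial I_\pm)\le2\delta$ or $|\bar u-u_\pm|\ge\delta$. Its measure is therefore at most $C(\delta^\tau+\varepsilon^s/\delta)$, which is the first claim.

Letting $\varepsilon\to0$ in Theorem \ref{main}, we get
\begin{equation}\label{onZ}
\bar u=u_\pm\quad\text{a.e.\ on }\{w=0\}.
\end{equation}
If $\bar u$ is nonsingular, then $u_\pm\in\partial I_\pm$ a.e.\ on this set, and so it is a null set by \eqref{ND}. Conversely, \eqref{SA} implies $|\bphi|\ne\theta$ a.e., and hence $\bar u\notin I$ a.e.
\end{proof}

Note that \eqref{onZ} does not use \eqref{ND}. Condition \eqref{ND} holds, for instance, if $Q\setminus\Sigma$ has finitely many components, and on each of them $u_\pm$ extends analytically to a neighborhood of the closure and is not identically equal to an endpoint of $I_\pm$. It is not assumed in the rest of the paper.

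\subsection{Regularity of stationary controls}

\begin{theorem}\label{Treg}
Every stationary control, extended by zero outside $Q$, satisfies
\begin{equation}\label{nik}
\|\bar u(\cdot+\xi)-\bar u\|_{L^1}\le C|\xi|^s\qquad\text{for all translations }\xi .
\end{equation}
In particular, after decreasing $s$, the stationary controls form a bounded set in $W^{s,1}(Q)\cap H^{s/2}(Q)$.
\end{theorem}
\begin{proof}
We may assume that $r=\varrho(\xi,0)$ is small, so that $r\le|\xi|^{1/2}$. By (A2), the points outside $\{X\in Q:d(X)\ge r^{1/2}\}$ contribute at most $Cr^{1/2}$ to the norm. For $X$ in this set, \eqref{osc} gives
\[
|\bphi(X+\xi)-\bphi(X)|\le\varepsilon:=Cr^{1/2}.
\]
If the closed interval between these two values of $\bphi$ contains neither $\theta$ nor $-\theta$, then $|\bar u(X+\xi)-\bar u(X)|\le C\varepsilon$. Otherwise $X$ and $X+\xi$ both belong to $\{|\bphi\pm\theta|\le\varepsilon\}$ for one of the signs, and
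\[
|\bar u(X+\xi)-\bar u(X)|\le|\bar u-u_\pm|(X+\xi)+|\bar u-u_\pm|(X)+Cr^\mu .
\]
Integration and Theorem \ref{main} give \eqref{nik}. The last assertion follows by inserting \eqref{nik} and $|\bar u|\le\gamma$ into the Gagliardo seminorms.
\end{proof}

The proof shows that $\bphi$ also satisfies \eqref{nik}.

\subsection{Singular regions and existence of solutions}

For a stationary control $\bar u$, let $O_\pm$ be the interior of
\[
\{X\in Q\setminus\Sigma:\ \bphi(X)=\mp\theta,\ u_\pm(X)\in I_\pm\}.
\]

\begin{theorem}\label{Topen}
Up to a null set, $\{\bar u\in I\}=O_+\cup O_-$, and $\bar u=u_\pm$ a.e.\ in $O_\pm$. In particular, $\bar u$ is nonsingular unless $|\bphi|=\theta$ on some ball.
\end{theorem}
\begin{proof}
By \eqref{onZ} and the continuity of $u_\pm$, it suffices to show that almost every $X$ with $\bar u(X)\in I_\pm$ is an interior point of $\{w=0\}$. The weak derivatives of a function vanish a.e.\ on its zero set. Applying this repeatedly gives $\cP w=0$ a.e.\ on $\{w=0\}$. We may thus assume that $X\notin\Sigma$ is a point of density one of $\{w=0\}$ and that $f(X)=\kappa(X)\chi(X)$ with $0<\chi(X)<1$. By the continuity of $f$ and $\kappa$, there is $\delta>0$ with $w\,\cP w\le-\delta|w|$ near $X$.

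Suppose that $X$ is not an interior point. Lemma \ref{Ldead}, applied to $w_{X,r}/\delta$, shows that $\cN(X,r)\ge\eta_0\delta$ for all small $r$. Let $Y_j$ be as in Step 2 above. Since $D>2^{4+N/2}$, it follows that $Y_j\le DY_{j+1}$ for infinitely many $j$. For large such $j$, condition \eqref{m} holds with $r=2^{-j}$ and $m=\cN(X,r)$. By Lemma \ref{Lhole}, $B_r(X)$ contains a ball of radius $\rho r$ without zeros of $w$. This is impossible at a point of density one.
\end{proof}

\begin{corollary}\label{Cex}
Let $\beta>0$.
\begin{enumerate}
\item Problem \Pb{} has a solution if and only if $O_+\cup O_-=\emptyset$ for some global solution of \Pc. This is the case if $u_+\notin I_+$ and $u_-\notin I_-$ a.e.
\item Let $a=0$ and $L=\frac\nu2(y-y_d)^2$, where $y_d$ is the state of some $u_d\in\uad$. If $u_d\notin I$ a.e., then \Pb{} has a solution for every $\nu>0$. Otherwise it has no solution once $\nu$ is large enough.
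\end{enumerate}
\end{corollary}
\begin{proof}
Every $u\in\uad$ is the weak$^*$ limit of controls $u_i$ that equal $u$ on $\{u\notin I\}$ and take values in $\partial I_\pm$ on $\{u\in I_\pm\}$. Since $g$ is affine on $\bar I_\pm$, we have $J(u_i)=\Jc(u_i)\to\Jc(u)$. So the two problems have the same infimum, and the solutions of \Pb{} are the nonsingular solutions of \Pc. The first claim now follows from Theorem \ref{Topen}.

In the second claim, $u_\pm=u_d$ a.e., which gives the existence part. Otherwise, say, $\delta\le u_d\le\sigma-\delta$ on a ball $B_r(X)\subset Q\setminus\Sigma$, with $\delta>0$ and $r\le1$. The case of $I_-$ is symmetric. Let $\bar u$ solve \Pc{} and put $v=(-\bphi-\theta)/\nu$. Then $\cP v=u_d-\bar u$, with $\bar u\ge\sigma$ on $\{v>0\}$ and $\bar u\le0$ on $\{v<0\}$. Thus $v\,\cP v\le-\delta|v|$ in $B_r(X)$.

From $\Jc(\bar u)\le\Jc(u_d)$ we get $\nu\|\bar y-y_d\|_{L^2(Q)}^2\le C$ with $C$ independent of $\nu$. By \eqref{adj}, $\|v\|_{L^2(Q)}\to0$ as $\nu\to\infty$. For large $\nu$, Lemma \ref{Ldead} applies to $v_{X,r}/\delta$ and gives $v=0$ in $B_{3r/4}(X)$. There $\bar u=u_d\in I$, so \Pc{} has no nonsingular solution.
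\end{proof}

\section{Growth conditions and error estimates}\label{S5}

We now use \eqref{nik} to convert estimates for states into estimates for controls.

\begin{lemma}\label{Lint}
Let $\omega\in L^\infty(Q)$ satisfy \eqref{nik}. Then, for all $u_1,u_2\in\uad$,
\[
\Big|\int_Q\omega\,(u_1-u_2)\dX\Big|\le C\|y_{u_1}-y_{u_2}\|_{L^1(Q)}^{s/(s+2)} .
\]
\end{lemma}
\begin{proof}
For $0<h\le1$, set $\omega$ to zero within Euclidean distance $2h$ of $\partial Q$, and mollify at scale $h$. The result $\omega_h\in C_c^\infty(Q)$ satisfies $\|\omega-\omega_h\|_{L^1}\le Ch^s$ and $|\omega_h|+h^2|\cA^*\omega_h|\le C$. Testing the two state equations with $\omega_h$, we bound the left-hand side by $Ch^s+Ch^{-2}\|y_{u_1}-y_{u_2}\|_{L^1(Q)}$. It remains to optimize in $h$.
\end{proof}

Let $S(u,\bar u)$ denote the symmetric difference of $\{u\ne0\}$ and $\{\bar u\ne0\}$.

\begin{theorem}\label{Terr}
Let $\bar u$ be stationary and $u\in\uad$, and put $\delta_y=\|y_u-\bar y\|_{L^1(Q)}$. Then
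\begin{equation}\label{e1}
\|u-\bar u\|_{L^2(Q)}^2\le\|u\|_{L^2(Q)}^2-\|\bar u\|_{L^2(Q)}^2+C\delta_y^s .
\end{equation}
If $\bar u$ is nonsingular, then moreover
\begin{align}
\|u-\bar u\|_{L^1(Q)}&\le C\big[(\Jc(u)-\Jc(\bar u))_++\delta_y\big]^s,\label{e2}\\
\beta\,|S(u,\bar u)|&\le C\big[(J(u)-J(\bar u))_++\delta_y\big]^s.\label{e3}
\end{align}
\end{theorem}
\begin{proof}
Let $v=u-\bar u$. Estimate \eqref{e1} follows from $v^2=u^2-\bar u^2-2\bar uv$ and Lemma \ref{Lint} with $\omega=\bar u$.

Let $\bar u$ be nonsingular. By \eqref{stat}, $\psi:=\bphi v+g(u)-g(\bar u)\ge0$. We have $|F(u)-F(\bar u)|\le C\delta_y$, and Lemma \ref{Lint} applies to $\bphi$. Hence
\begin{equation}\label{psi}
\int_Q\psi\dX\le\Jc(u)-\Jc(\bar u)+C\delta_y^s .
\end{equation}
Define $\omega=\sign\bar u$ on $\{\bar u\ne0\}$ and $\omega=\bphi/\theta$ on $\{\bar u=0\}$. The latter set is null if $\beta=0$. Since $\bar u=0$ or $|\bar u|\ge\sigma$ a.e., $\omega$ is a Lipschitz function of $(\bar u,\bphi)$, and so it satisfies \eqref{nik}. We claim that
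\begin{equation}\label{pt}
|v|\le-\omega v+C\big(\psi+\sqrt\psi\,\big).
\end{equation}
Where $\bar u=0$, this follows from $\psi\ge\bphi v+\theta|v|$. Where $\bar u\ge\sigma$ and $v\le0$, we have $|v|=-\omega v$. Where $\bar u\ge\sigma$ and $v>0$, we have $\sigma\le\bar u<\gamma$. Then $\alpha>0$, $\bphi=-\alpha\bar u$ and $\psi=\frac\alpha2v^2$, so \eqref{pt} holds again. The case $\bar u\le-\sigma$ is symmetric.

We integrate \eqref{pt} and use Lemma \ref{Lint}, \eqref{psi} and the Cauchy--Schwarz inequality. All quantities involved are bounded on $\uad$, so \eqref{e2} follows with a smaller $s$.

For \eqref{e3}, note that $|v|\ge\sigma$ where $u=0\ne\bar u$, and $g_0(u)-g(u)\ge\beta-C|v|$ where $\bar u=0\ne u$. Therefore
\[
\beta|S(u,\bar u)|\le J(u)-\Jc(u)+C\|v\|_{L^1(Q)} .
\]
By \eqref{psi} and $\Jc(\bar u)=J(\bar u)$, we have $J(u)-\Jc(u)\le J(u)-J(\bar u)+C\delta_y^s$. Now \eqref{e3} follows from \eqref{e2} and $\Jc\le J$.
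\end{proof}

For a stationary bang-bang control and $\beta=0$, \eqref{e2} reduces to $\|u-\bar u\|_{L^1(Q)}\le C\|y_u-\bar y\|_{L^1(Q)}^s$ for all $u\in\uad$. No minimality of $\bar u$ is needed for this.

Suppose now that, for some $c_0>0$ and some set $\mathcal U\subset\uad$ containing $\bar u$,
\begin{equation}\label{G}
\Jc(u)\ge\Jc(\bar u)+c_0\|y_u-\bar y\|_{L^2(Q)}^2\qquad\forall u\in\mathcal U .
\end{equation}
If $a$ is affine in $y$, this is automatic: \eqref{stat} and $L_{yy}\ge k_0$ give \eqref{G} with $\mathcal U=\uad$ and $c_0=k_0/2$. For semilinear elliptic equations with $n\le3$, the second-order sufficient conditions of \cite{C12} and \cite[Section 4]{CW} give \eqref{G} in an $L^2$ neighborhood of $\bar u$. Their growth estimates are stated for the linearized state, whose norm locally dominates $\frac12\|y_u-\bar y\|_{L^2}$; see the proof of \cite[Theorem 2.1]{CW}.

\begin{corollary}\label{Cgrowth}
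Let $\bar u$ be stationary and satisfy \eqref{G}.
\begin{enumerate}
\item If $\bar u$ is nonsingular, there is $c_1>0$ such that, for all $u\in\mathcal U$,
\begin{align*}
\Jc(u)&\ge\Jc(\bar u)+c_1\|u-\bar u\|_{L^1(Q)}^{1/s},\\
J(u)&\ge J(\bar u)+c_1\big(\|u-\bar u\|_{L^1(Q)}+\beta|S(u,\bar u)|\big)^{1/s}.
\end{align*}
\item Let $\varepsilon>0$ and $\delta\ge0$, and let $u\in\mathcal U$ satisfy
\[
\Jc(u)+\frac\varepsilon2\|u\|_{L^2(Q)}^2\le\Jc(\bar u)+\frac\varepsilon2\|\bar u\|_{L^2(Q)}^2+\delta .
\]
Then, whether or not $\bar u$ is nonsingular,
\[
\|u-\bar u\|_{L^2(Q)}^2\le\frac{2\delta}\varepsilon+C(\varepsilon+\delta)^s .
\]
\end{enumerate}
The constants $c_1$ and $C$ depend also on $c_0$.
\end{corollary}
\begin{proof}
By \eqref{G}, $\delta_y^2\le C(\Jc(u)-\Jc(\bar u))$. Inserting this into \eqref{e2} and \eqref{e3} gives the first claim. In the second claim, \eqref{G} yields $\delta_y^2\le C(\varepsilon+\delta)$ and $\|u\|_{L^2(Q)}^2-\|\bar u\|_{L^2(Q)}^2\le2\delta/\varepsilon$. Now apply \eqref{e1}.
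\end{proof}

The first claim cannot hold if $\bar u\in I$ on a set of positive measure, as oscillating controls like those in the proof of Corollary \ref{Cex} show; compare \cite{CWW18,DW}. With $\delta=0$, the second claim is an algebraic rate for Tikhonov regularization. It also covers variational discretization. If $|F_h-F|\le Ch^2$ on $\uad$, then a minimizer $u_h$ of $F_h(u)+\int_Qg(u)\dX+\frac h2\|u\|^2_{L^2(Q)}$ over $\mathcal U$ satisfies the hypothesis with $\varepsilon=h$ and $\delta=2Ch^2$. Hence $\|u_h-\bar u\|^2_{L^2(Q)}\le Ch^s$ for $h\le1$.

\bigskip
We close with examples on the limits of these results. Let $\Omega$ be a ball centred at the origin, $\cA=-\Delta$, $a=0$, $\beta>0$ and $L=\frac12(y-y_d)^2$. Take $\bphi\in C_c^\infty(\Omega)$ with $|\bphi|\le\theta$, and a control $\bar u$ satisfying \eqref{stat}. For $y_d=y_{\bar u}+\Delta\bphi$, the control $\bar u$ is the unique solution of \Pc, its adjoint state is $\bphi$, and $u_\pm=-\Delta y_d=\bar u-\Delta^2\bphi$.
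\begin{enumerate}
\item Let $\bar u=0$, and $\bphi=-\theta+x_1^4$ near the origin. The data are smooth, and the integral in Theorem \ref{main} is at least $c\varepsilon^{1/4}$ for small $\varepsilon$. So the exponent cannot exceed $1/4$.
\item Let $\bar u=0$, and $\bphi=-\theta+\exp(-1/x_1^2)$ near the origin. The data are smooth, but the estimate of Corollary \ref{CSA} fails for every exponent. So the weight in Theorem \ref{main} cannot be omitted without a condition like \eqref{ND}.
\item Let $\bphi=-\theta$ on a ball $B$. Then $\bar u$ can be any measurable function with values in $[0,\sigma]$ that vanishes outside $B$. Hence Theorem \ref{Treg} fails if $\Delta y_d$ is merely continuous. Also, every measurable subset of $B$ equals $\{\bar u\ne0\}$ for the solution of some problem \Pb{} with $\Delta y_d\in L^\infty(\Omega)$.
\item With the same $\bphi$ and the smooth integrand $L=-y\,\Delta\bphi$, all controls of the previous example are optimal for \Pc. So Theorem \ref{Treg} fails if $k_0=0$ is allowed in (A4).
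\end{enumerate}
We do not know whether Theorem \ref{main} holds with $s=1/4$ for smooth data.

\end{document}
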